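# Congruence Lattices with at Most Eight Elements

Claude

*Autonomous unpublished manuscript*

## Abstract

DeMeo proved that all lattices with at most seven elements, except perhaps one, are congruence lattices of finite algebras. We raise the bound to eight. All lattices with at most eight elements are representable, except perhaps three of the 222 lattices of order eight. The three, two of which are dual to each other, remain undecided.

The proof uses no computer search. It rests on five new intervals in subgroup lattices and on two closure theorems valid for lattices of any size. One of these says that representability is preserved by doubling a convex subset that has a least or a greatest element.

## 1. Introduction

### 1.1 Motivation and problem statement

All algebras, groups and lattices in this paper are finite. A lattice is *representable* if it is isomorphic to $\operatorname{Con}\mathbf A$ for some algebra $\mathbf A$. It is *group representable* if it is isomorphic to an interval $[H,G]$ in a subgroup lattice.

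Recent preprints of OpenAI [15] show that nonrepresentable lattices exist and that representability is undecidable. The counterexample depends on a large parameter that is not computed, so it remains to ask how small a nonrepresentable lattice can be. We do not use these preprints.

We describe a lattice by its *interior*, the poset left when $0$ and $1$ are removed. Write $L(P)$ for the lattice with interior $P$, write $P+Q$ for a disjoint union of posets, and write $P+n$ for $P$ together with $n$ isolated points. The following posets are given by their covering relations.

| Poset | Covering relations |
|---|---|
| $\Lambda$ | $a,b<c$ |
| $\Lambda_3$ | $a,a',b<c$ |
| $\mathsf N$ | $a,b<c$ and $b<d$ |
| $\mathsf W$ | $a,b<c$ and $b,e<d$ |
| $\mathsf X$ | $a,b<m<c,d$ |
| $\mathsf E$ | $a,a',b<c$ and $b<d$ |
| $\mathsf F$ | $a<c$, $\ b<m<c$ and $b<d$ |

**Theorem 1.1.** *Every lattice with at most eight elements is representable, with the possible exceptions of $L(\mathsf E+1)$, its dual, and the self-dual lattice $L(\mathsf F+1)$.*

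### 1.2 Overview of known results

The closest earlier result is DeMeo's theorem on seven elements [7, Chapter 6]. Its possible exception, called $L_7$ there, is $L(\mathsf N+1)$. That lattice is an interval in $\mathrm{SL}_2(64)$. This observation is not ours: to the best of our recollection it is due to Chenxiao Tian (2026). As we have no published reference, we verify it in Proposition 3.1. Our contribution is the passage from seven elements to eight.

We use the following facts. For (K1)–(K5), see also [7, Chapters 2, 4 and 6].

- **(K1)** Distributive lattices and group representable lattices are representable.
- **(K2)** The dual of a representable lattice is representable (Kurzweil [12] and Netter).
- **(K3)** Ordinal sums of representable lattices are representable (McKenzie; Snow [18]).
- **(K4)** The union of an ideal and a filter of a representable lattice is representable (Snow [18]).
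- **(K5)** Lattices with at most six elements are group representable (Watatani [20], Aschbacher [1]).
- **(K6)** If $G=NH$ with $N\trianglelefteq G$, then $[H,G]$ is isomorphic to the lattice of $H$-invariant subgroups of $N$ containing $H\cap N$.
- **(K7)** (Scott's lemma.) A subdirect subgroup of $T^J$, where $T$ is nonabelian simple, is a direct product of full diagonal subgroups over the blocks of a partition of $J$. The diagonals may be twisted by automorphisms of $T$.

## 2. Two closure properties

### 2.1 Doubling

Let $C$ be a convex subset of a lattice $L$. Day's doubled lattice $L[C]$ has universe $(L\setminus C)\cup(C\times\{0,1\})$; see [6]. Elements are compared by their images in $L$, and two elements of $C\times\{0,1\}$ must also have their second coordinates in order.

**Theorem 2.1.** *If $L$ is representable and $C\subseteq L$ is convex with a least or a greatest element, then $L[C]$ is representable.*

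The construction combines two earlier ideas. One is the gluing of copies of an algebra in the overalgebras of Freese, Lampe and DeMeo [7, 8]. The other is the use of labelled cycles by Pudlák and Tůma [17].

*Proof.* By (K2) we may assume that $C$ has a least element $\alpha$. By convexity, $U=\alpha^\uparrow\setminus C$ is an up-set, and $L[C]$ is isomorphic to the subposet
$$L'=\{(\theta,0):\theta\notin U\}\cup\{(\theta,1):\theta\ge\alpha\}$$
of $L\times\mathbf 2$. Take $L=\operatorname{Con}\langle B,F\rangle$, where $F$ consists of unary maps and contains the identity.

*The universe.* Start with two points $x,y$. Attach a *base copy* of $B$ by identifying one of its points $b_0$ with $x$, and give this copy the label $(b_0,b_0)$.

For each $\mu\in U$, let $w_\mu$ be a word listing all ordered pairs $(s,t)\in\mu$ with $s\ne t$. It is nonempty because $\mu>\alpha$. Join $x$ to $y$ by a *path* made of one new copy of $B$ for each letter of $w_\mu w_\mu w_\mu$. The copy labelled $(s,t)$ has entrance $s$ and exit $t$. Identify each exit with the next entrance, the first entrance with $x$, and the last exit with $y$.

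Call the resulting set $A$. Its *junctions* are $x$, $y$ and all entrances and exits. Let $\iota_i:B\to A$ be the embedding of the $i$th copy.

*The operations.* A *fold* is a map $f:A\to B$ that is constant or the identity on each copy of $B$ and satisfies $(f(x),f(y))\in\alpha$. We need three kinds.

1. The identity on the base copy, with value $b_0$ elsewhere.
2. Given a copy labelled $(s,t)$ and a later copy labelled $(t,s)$ on the same path: the identity on these two, $t$ between them, and $s$ everywhere else.
3. Given $(s,t)\in\alpha$ with $s\ne t$, choose a copy labelled $(s,t)$ on every path. Take the identity on these, $s$ before them and on the base copy, and $t$ after them and at $y$.

Let $\mathbf A$ have the operations $\iota_i\circ g\circ f$, for all copies $i$, all $g\in F$ and all folds $f$.

*The congruences.* For $(\theta,\varepsilon)\in L'$, let $\Theta(\theta,\varepsilon)$ be the equivalence relation generated by all copies of $\theta$, together with $(x,y)$ if $\varepsilon=1$. Every fold sends these generating pairs into $\theta$. Hence $\Theta(\theta,\varepsilon)$ is a congruence of $\mathbf A$. For each copy some fold is the identity on it, so $\Theta(\theta,\varepsilon)$ restricts to exactly $\theta$ on each copy.

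Call a copy a *gap* for $\theta$ if its label is not in $\theta$. If $\theta\notin U$, then every path contains a gap; choose one on each path. Consider the set consisting of the base copy, everything before the chosen gaps, and the $\theta$-class of the entrance of each chosen gap. It is a union of $\Theta(\theta,0)$-classes and contains $x$ but not $y$. Thus $(x,y)\in\Theta(\theta,\varepsilon)$ if and only if $\varepsilon=1$, and $\Theta$ is an order embedding.

Now let $\Psi\in\operatorname{Con}\mathbf A$. The operations built from folds of the first two kinds show that $\Psi$ restricts to the same $\theta\in L$ on every copy. Consequently
$$\text{every fold maps }\Psi\text{ into }\theta. \tag{2.1}$$
Put $\varepsilon=1$ if $(x,y)\in\Psi$, and $\varepsilon=0$ otherwise. If $\theta\in U$, its path has no gap, so $\varepsilon=1$. If $\varepsilon=1$, folds of the third kind give $\theta\ge\alpha$. Hence $(\theta,\varepsilon)\in L'$, and $\Theta:=\Theta(\theta,\varepsilon)$ is contained in $\Psi$. Fix $(p,q)\in\Psi$. We must show that $(p,q)\in\Theta$.

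Suppose first that $p$ is not $\Theta$-related to a junction. Then $p=\iota_i(c)$, where $c$ is $\theta$-related to neither entry of the label of $i$. If $q$ were outside copy $i$, some fold would send $p$ to $c$ and $q$ to an entry of that label. For the base copy, use the first kind. Otherwise use the second kind, choosing an oppositely labelled copy of which $q$ is not a nonjunction point. This contradicts (2.1). So $q$ lies in copy $i$, and $(p,q)\in\Theta$.

By symmetry, we may now assume that $p$ and $q$ are junctions. We use the following observation.

> $(*)$ Let $u,v$ be junctions of a path. If both the segment between them and the rest of the path contain gaps, then some fold $f$ of the second kind on this path has $(f(u),f(v))\notin\theta$.

Indeed, one of the three blocks $w_\mu$ lies wholly in the segment or wholly in the rest. Choose a gap in the other part, and an oppositely labelled copy in that block. Exactly one of $u,v$ lies between these two copies, which proves $(*)$.

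Suppose $p,q$ lie on a common path. By $(*)$ and (2.1), either the segment between them or the rest of the path has no gap. In the first case $(p,q)\in\Theta$. In the second, $p$ and $q$ are $\Theta$-related to the two ends $x,y$. Then $\varepsilon=1$, and again $(p,q)\in\Theta$.

Suppose $p$ lies on a path that does not contain $q$. Folds of the second kind on this path satisfy $f(q)=f(x)$. Applying $(*)$ to $x,p$ shows that $p$ is $\Theta$-related to $x$ or to $y$, which reduces us to the preceding case. Finally, if $U$ is empty, the only junctions are $x,y$, and the definition of $\varepsilon$ applies. Thus $\Psi=\Theta$. ∎

*Remark.* Starting from the one-element lattice and doubling convex sets with least elements produces exactly the lower bounded lattices [6]. So Theorem 2.1 contains the representation theorem of [17].

### 2.2 Lattices with a prime ideal

**Theorem 2.2.** *Suppose $L$ is the disjoint union of a group representable ideal $I$ and a distributive filter $F$. Then $L$ is representable.*

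*Proof.* By (K3) we may assume $|F|\ge2$. Write $I=\beta^\downarrow\cong[H,G]$ and $F=\alpha^\uparrow$. For $y\in F$, let $K_y\in[H,G]$ correspond to $y\wedge\beta$. Let $M$ be the poset of meet irreducible elements of $F$, excluding $1$. Then $K_y=\bigcap\{K_m:m\in M,\ m\ge y\}$.

For $m\in M$, let $\Delta_m$ be the $G$-set $G/K_m$ with two fixed points added. Put $\Omega=\prod_m\Delta_m$ and $\omega=(K_m)_m\in\Omega$. Let $\theta_y$ be the relation of agreeing in all coordinates $m\ge y$. Let $\Gamma$ be the group of all permutations of $\Omega$ that preserve every $\theta_y$. This generalized wreath product contains $\prod_m\operatorname{Sym}(\Delta_m)$.

We check the familiar fact that the $\theta_y$ are the only $\Gamma$-invariant equivalence relations. Let $\psi$ be invariant. Let $E$ be the set of $m$ such that $\psi$ contains all pairs differing only in coordinate $m$. Suppose that $(u,v)\in\psi$ and that $u,v$ differ in some coordinate $n\ge m$. Choose a transposition of $\Delta_m$ that moves $v_m$ and, if $u_m\ne v_m$, fixes $u_m$. Let $g$ apply it to the $m$th coordinate of precisely those points that agree with $v$ in all coordinates strictly above $m$. Then $g\in\Gamma$ and $gu=u$, so $(v,gv)\in\psi$, and hence $m\in E$.

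It follows that $E$ is a down-set and that $\psi$ is the relation of agreeing outside $E$. Since $F$ is distributive, $\psi=\theta_y$ for a unique $y\in F$.

Thus the stabilizers $\Gamma_y$ of the classes $\omega/\theta_y$ form the interval $[\Gamma_\alpha,\Gamma]\cong F$. Embed $G$ in $\Gamma\times G$ by $g\mapsto(\bar g,g)$, where $\bar g$ is the action of $g$ on $\Omega$, and denote images by hats. Then
$$(\Gamma_y\times G)\cap\widehat G=\widehat K_y .$$
Since $\Gamma_\alpha\ne1$, the ideal $[\widehat H,\widehat G]$ and the filter $[\Gamma_\alpha\times G,\Gamma\times G]$ of $[\widehat H,\Gamma\times G]$ are disjoint. By the displayed equation their union is isomorphic to $L$. Apply (K4). ∎

## 3. Intervals in subgroup lattices

### 3.1 Two intervals in simple groups

By Dickson's theorem [9], a subgroup of $\mathrm{SL}_2(2^n)$ has a normal Sylow 2-subgroup, or is dihedral of order twice a divisor of $2^n\pm1$, or is conjugate to $\mathrm{SL}_2(2^d)$ with $d\mid n$. Subgroups of the first kind are cyclic or lie in a Borel subgroup.

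**Proposition 3.1** (see §1.2). $[\mathrm{SL}_2(2),\mathrm{SL}_2(64)]\cong L(\mathsf N+1)$.

*Proof.* Put $H=\mathrm{SL}_2(2)\cong S_3$. Its subgroup of order 3 has normalizer $D_{126}$. So $H$ is self-normalizing, and its larger dihedral overgroups are $D_{18}$, $D_{42}$ and $D_{126}$. In each of $\mathrm{SL}_2(4)$ and $\mathrm{SL}_2(8)$ the subgroups $S_3$ form one conjugacy class. Hence exactly one conjugate of each of these groups contains $H$. They meet $D_{126}$ in $H$ and $D_{18}$, respectively. ∎

The next example counts overgroups of a Sylow subgroup, as Feit did for $M_7$ [10].

**Proposition 3.2.** $L(\mathsf X+1)$ *is an interval in the subgroup lattice of* $G=\mathrm{Sp}_4(128)$.

*Proof.* Put $q=128$, so that $q^2+1=5\cdot29\cdot113$. Let $R$ be a Sylow subgroup of order $113$. By [4, Table 8.14], the maximal subgroups of $G$ of order divisible by $113$ form two classes of groups $\mathrm{SL}_2(q^2){:}2$ and one class of groups $\mathrm{Sz}(q)$.

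In the former, a Sylow 113-normalizer is a Frobenius group $C_{q^2+1}{:}4$. In the latter it is the maximal subgroup $113{:}4$ [19]. Therefore $K=N_G(R)$ is a Frobenius group $C_{q^2+1}{:}4$. Its subgroups of order $4\cdot113$ are conjugate and self-normalizing in $K$. Let $H$ be one of them. Then $[H,K]$ is the lattice of divisors of $5\cdot29$.

By Sylow's theorem, $K$ is transitive on those members of each maximal class that contain $R$. So each of the first two classes has exactly one member containing $R$, and that member contains $K$. The Suzuki groups containing $R$ correspond bijectively, by intersection with $K$, to the $K$-conjugates of $H$. Exactly one of them contains $H$, and it covers $H$.

Finally, let $H\le X<\mathrm{SL}_2(q^2){:}2$. Since $H$ has an element of order 4, it is not contained in $\mathrm{SL}_2(q^2)$. Hence $X\cap\mathrm{SL}_2(q^2)$ is proper. By Dickson's theorem $R$ is characteristic in this intersection, so $X\le K$. Thus $[H,G]\cong L(\mathsf X+1)$. ∎

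### 3.2 Diagonal subgroups

Intervals above diagonal subgroups were used by Kurzweil [12] and Lucchini [13]. We combine this idea with graph automorphisms.

**Proposition 3.3.** $L(\mathsf N+2)$ *is group representable.*

*Proof.* Let $S=\Omega_8^+(4)$. Then $\operatorname{Aut}S=S\rtimes(\Sigma\times\langle f\rangle)$, where $\Sigma\cong S_3$ is the group of graph automorphisms and $f$ is the field automorphism. The fixed group of $\Sigma$ is the simple group $Y=G_2(4)$. The fixed groups of the three involutions of $\Sigma$ are copies of $\mathrm{Sp}_6(4)$, and $Y$ is maximal in each of them. The maximal subgroups of $S$ of order divisible by $7\cdot13$ are the stabilizers of nonsingular points in the three 8-dimensional orthogonal modules. These three classes are represented by the three fixed groups. For these facts see [11] and [4, Tables 8.29 and 8.50].

The group $Y$ cannot fix two points of one such module. Otherwise it would fix a singular point or an anisotropic 2-space, and neither stabilizer has order divisible by $91$. So the three groups $\mathrm{Sp}_6(4)$ are the only subgroups strictly between $Y$ and $S$. In particular $N_S(Y)=Y$.

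Fix an involution $t\in\Sigma$ and put $B=C_S(t)$. Since $\operatorname{Aut}B=B\langle f\rangle$ and $f$ induces an outer automorphism of $Y$, we have
$$C_{\operatorname{Aut}S}(Y)=\Sigma,\qquad C_{\operatorname{Aut}B}(Y)=1. \tag{3.1}$$

Let $\operatorname{Sym}(3)$ act on $S^3$ by permuting coordinates, with odd permutations also applying $t$ to every coordinate. By (K6), the invariant subgroups $X$ of $S^3$ containing $\operatorname{diag}Y$ form a group representable lattice.

The three projections of such an $X$ are equal and $t$-invariant, so they all equal $Y$, $B$ or $S$. By (K7), $X$ is a full cube or a diagonal $\{(z,u(z),v(z))\}$, where the automorphisms $u,v$ centralize $Y$. For $Y$ and $B$, this forces $u=v=1$.

For $S$ we have $u,v\in\Sigma$ by (3.1). Invariance under a 3-cycle means $v=u^2$ and $u^3=1$. The three resulting diagonals are also invariant under transpositions, because $tut=u^{-1}$. Only the one with $u=1$ contains $\operatorname{diag}B$. The interior of the lattice is therefore
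$$Y^3<B^3>\operatorname{diag}B<\operatorname{diag}S$$
together with two isolated points. ∎

For the rest of this section, $S$ is $\mathrm{SL}_4(2)$ or $\mathrm{SL}_3(8)$. Let $Y$ be the stabilizer of the first coordinate point and the complementary coordinate hyperplane. Then $Y=Z\times T$, where $(Z,T)$ is $(1,\mathrm{SL}_3(2))$ or $(C_7,\mathrm{SL}_2(8))$, respectively. The stabilizers of the point and of the hyperplane are the nonconjugate groups $V^+Y$ and $V^-Y$. Here $V^\pm$ are elementary abelian 2-groups on which $T$ acts irreducibly. We have
$$[Y,S]=\{Y,\ V^+Y,\ V^-Y,\ S\}. \tag{3.2}$$

To see this, consult the lists of maximal subgroups in [5]. Those of order divisible by $|Y|$ are the point and hyperplane stabilizers, together with $A_7<\mathrm{SL}_4(2)$. The group $A_7$ contains no transvection, so it does not contain $Y$. Also $Y$ fixes just one point and one hyperplane. This proves (3.2), which in turn gives $N_S(Y)=Y$.

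**Proposition 3.4.** $L(\mathsf W+1)$ *is group representable.*

*Proof.* Let $S=\mathrm{SL}_4(2)$. The inverse transpose $\sigma$ preserves $Y$ and interchanges $V^\pm$. Consider the subgroups $X$ of $S^2$ that contain $\operatorname{diag}Y$ and are invariant under the involution $(u,v)\mapsto(v^\sigma,u^\sigma)$. By (K6) they form a group representable lattice.

The projections of $X$ are $Y_1$ and $Y_1^\sigma$ for some $Y_1$ in (3.2). By Goursat's lemma, $X$ is given by an isomorphism between quotients of these groups that respects the images of $Y$.

If $Y_1=Y$, we obtain $\operatorname{diag}Y$ and $Y^2$.

If $Y_1=V^\pm Y$, its normal subgroups are $1$, $V^\pm$ and $Y_1$. The trivial kernel cannot occur, because $V^+$ and $V^-$ are nonisomorphic $Y$-modules. We obtain
$$(V^\pm\times V^\mp)\operatorname{diag}Y\ <\ V^\pm Y\times V^\mp Y .$$

If $Y_1=S$, an automorphism of $S$ centralizing $Y$ cannot interchange $V^\pm$, so it is inner, and then it is trivial. We obtain $\operatorname{diag}S$ and $S^2$.

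All eight groups are invariant. They form $L(\mathsf W+1)$, with $b=Y^2$ and with $\operatorname{diag}S$ as the isolated point. ∎

### 3.3 Twisted wreath products

Let $T$ be nonabelian simple, let $A\le H$, and let $\varphi:A\to\operatorname{Aut}T$ be a homomorphism whose image contains $\operatorname{Inn}T$. An *extension* is a pair $(K,\psi)$, where $A\le K\le H$ and $\psi:K\to\operatorname{Aut}T$ is a homomorphism extending $\varphi$. Order extensions by restriction. The following lemma comes from the work of Baddeley and Lucchini [3] and Aschbacher [1]; see also [2, 16].

**Lemma 3.5.** *The poset of extensions, with a new greatest element adjoined, is dual to a group representable lattice. Hence it is representable.*

*Proof.* For an extension $(K,\psi)$ put
$$N_\psi=\{f\in T^H: f(kx)=\psi(k)(f(x))\text{ for all }k\in K,\ x\in H\}.$$
The group $H$ acts on $N_\varphi$ by right translation, and each $N_\psi$ is a nontrivial invariant subgroup.

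Conversely, let $1\ne M\le N_\varphi$ be invariant. Its coordinate projections are equal, nontrivial and $\varphi(A)$-invariant, so they equal $T$. Let $K$ consist of those $k$ for which an automorphism $\psi(k)$ satisfies $f(k)=\psi(k)(f(1))$ for all $f\in M$. By invariance, $(K,\psi)$ is an extension, and by (K7), $M=N_\psi$. These constructions are mutually inverse and reverse order. The trivial subgroup corresponds to the new greatest element. Apply (K6) and (K2). ∎

We return to the groups $S$ and $Y=Z\times T$ of (3.2). Let $P$ be a transitive permutation group on a set $J$.

For $S=\mathrm{SL}_3(8)$, let $\gamma$ be the inverse transpose followed by interchange of the last two basis vectors. This involution normalizes $Y$, centralizes $T$ and interchanges $V^\pm$. Let $U$ be a $P$-invariant subgroup of $\langle\gamma\rangle^J$. For $S=\mathrm{SL}_4(2)$, put $U=1$. In both cases set
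$$H=S^J\rtimes(U\rtimes P),\qquad D=Z^J\times\operatorname{diag}T,\qquad A=DP,$$
and let $\varphi:A\to T=\operatorname{Inn}T$ be the projection with kernel $Z^JP$.

**Lemma 3.6.** *The subgroups of $H$ to which $\varphi$ extends are exactly*

1. *the groups $DU'P$, where $U'\le U$ is $P$-invariant;*
2. *the groups $MA$, where $M$ is a nontrivial $A$-invariant subgroup of $(V^+)^J$ or of $(V^-)^J$.*

*In each case the extension is unique.*

*Proof.* On these groups, $\varphi$ extends by killing $U'$ or $M$.

Conversely, let $(K,\psi)$ be an extension and put $X=K\cap S^J$. The coordinate projections of $X$ all equal one group $Y_1$ from (3.2). Let $X_j$ be the kernel of the $j$th projection. Each $\psi(X_j)$ is normal in the almost simple group $\psi(X)$, so it is trivial or contains $T$. The iterated commutator of all the $X_j$ is trivial, while $T$ is perfect. Hence some $\psi(X_j)$ is trivial, and conjugation by $P$ shows that all are.

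Thus, for every $j$, the map $\psi|_X$ factors through the $j$th projection. The induced map $Y_1\to\operatorname{Aut}T$ extends the projection $Y\to T$. This excludes $Y_1=S$, since $S$ is simple and larger than $\operatorname{Aut}T$. So $Y_1=VY$ with $V\in\{1,V^+,V^-\}$, and the induced map kills the normal 2-subgroup $V$. It follows that all coordinates of an element of $X$ have the same $T$-component. Therefore $X=MD$, where $M=X\cap V^J$.

Suppose $V=1$. Then $K$ normalizes $D$. The group $D$ is self-normalizing in $S^J$, because $N_S(Y)=Y$ and $\operatorname{diag}T$ is self-normalizing in $T^J$. Hence $K\le DUP$, and $K=DU'P$ for some $U'$. As $U'$ centralizes $\operatorname{diag}T$, it is killed by $\psi$.

Suppose $V\ne1$, and let $su\in K$ with $s\in S^J$ and $u\in U$. This element normalizes $X$, so every coordinate of $u$ preserves the conjugacy class of $VY$. Hence $u=1$. Thus $K=XP=MA$, and we have already seen that $\psi$ kills $M$. ∎

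**Proposition 3.7.** $L(\Lambda+\Lambda)$ *and* $L(\Lambda_3+2)$ *are representable.*

*Proof.* First take $S=\mathrm{SL}_4(2)$ and let $P=C_3$ act regularly. As a module for $A=T\times C_3$, the group $(V^\pm)^J$ is $V^\pm\otimes\mathbb F_2[C_3]$. Since $V^\pm$ is absolutely irreducible, its submodules correspond to those of $\mathbb F_2[C_3]\cong\mathbb F_2\oplus\mathbb F_4$. They form a lattice $\mathbf 2\times\mathbf 2$. Lemmas 3.5 and 3.6 give $L(\Lambda+\Lambda)$.

Next take $S=\mathrm{SL}_3(8)$ and let $P=S_3$ act regularly. Identify $\langle\gamma\rangle^J$ with $\mathbb F_2[S_3]\cong\mathbb F_2[C_2]\oplus\operatorname{Mat}_2(\mathbb F_2)$, and let $U$ be the second summand. Its submodule lattice is $M_3$.

In this case $(V^\pm)^J$ is irreducible under $A$. Indeed, $Z$ acts on $V^\pm$ without nonzero fixed points. Commutators with a coordinate copy of $Z$ show that a nonzero submodule meets a coordinate copy of $V^\pm$ nontrivially. The action of $T$ and $P$ then gives the whole module. So Lemma 3.6(1) contributes $M_3$, and Lemma 3.6(2) contributes two isolated points. Adjoining a top gives $L(\Lambda_3+2)$. ∎

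## 4. Lattices with at most eight elements

We first record some elementary representations.

- For $3\le n\le6$, the lattice $M_n$ of height two with $n$ atoms is the subspace lattice of $\mathbb F_{n-1}^2$.
- For $p=2,3$, the lattice $L(\Lambda+p)$ is the congruence lattice of $C_p$ acting on two regular orbits. The congruences that keep the orbits apart form $\mathbf 2\times\mathbf 2$. Every other proper congruence is one of the $p$ equivariant matchings of the orbits.

*Proof of Theorem 1.1.* Let $L$ be a counterexample of least order, with interior $P$. Then $1\le|P|\le6$, and every smaller lattice is representable. By (K2) we may replace $L$ by its dual at any point.

**Claim 1.** *$L$ is not the disjoint union of an ideal and a filter.*

Otherwise, after dualizing, the filter has at most four elements and is distributive. If it has one element, use (K3). If it has more, the ideal has at most six elements, and (K5) and Theorem 2.2 apply.

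Call $x<y$ in $P$ *twins* if $y$ is the only upper cover of $x$ and $x$ is the only lower cover of $y$.

**Claim 2.** *$P$ has no twins.*

Otherwise $L\setminus\{y\}$ is a lattice, and $L$ is obtained from it by doubling $\{x\}$. Theorem 2.1 applies.

**Case 1: $P$ is connected.** By Claim 1, $P$ has more than one maximal element. Suppose it has exactly two, $c$ and $d$. The set $P\setminus c^\downarrow$ has greatest element $d$, and by Claim 1 it has no least element. So it has at least three elements, and so does the disjoint set $P\setminus d^\downarrow$. Connectedness gives another element of $P$, below both $c$ and $d$. This contradicts $|P|\le6$.

Thus $P$ has at least three maximal elements and, dually, at least three minimal ones. It therefore consists of three of each. Its comparability graph is connected and bipartite, and it has no 4-cycle because $L$ is a lattice.

If the graph has a cycle, it is a hexagon and $L$ is Boolean. Otherwise it is a tree, and the degrees on each side are $(2,2,1)$ or $(3,1,1)$.

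- If both sides have degrees $(2,2,1)$, then $P$ is $a_1<c_1>a_2<c_2>a_3<c_3$. Here $L$ is the disjoint union of $c_1^\downarrow$ and $a_3^\uparrow$, contrary to Claim 1.
- If both have degrees $(3,1,1)$, then $L$ is the subgroup lattice of $C_2\times C_4$.
- If the degrees differ, then up to duality $L=M_3[C]$, where $C$ consists of $0$ and two atoms. Theorem 2.1 applies.

**Case 2: $P$ is disconnected.** By Claim 2, a component with more than one point is not a chain, so it has at least three points. If there is no such component, then $L=M_n$ with $n\le6$, which is representable.

If there are two such components, each is $\Lambda$ or its dual. Claim 1 excludes having one of each. So up to duality $L=L(\Lambda+\Lambda)$, and Proposition 3.7 applies.

It remains to consider $P=Q+s$, where $Q$ is connected, $|Q|\ge3$ and $s\ge1$.

Suppose $Q$ has a greatest or a least element. After dualizing, it has a greatest element $c$. Claim 1 gives $s\ge2$. If $|Q|=3$, then $L$ is $L(\Lambda+2)$ or $L(\Lambda+3)$. If $|Q|=4$, then $s=2$, and by Claim 2 the poset $Q\setminus\{c\}$ is an antichain or the dual of $\Lambda$. The first possibility gives $L(\Lambda_3+2)$, covered by Proposition 3.7. The second is obtained from $M_3$ by doubling an atom and then doubling the resulting two-element interval.

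Now suppose $Q$ has at least two maximal and two minimal elements. If it has no other elements, its comparability graph is bipartite with at most five vertices and no 4-cycle, hence a tree. Up to duality, $Q$ is then $\mathsf N$, $\mathsf W$ or $\mathsf E$.

Otherwise $Q$ consists of minimal elements $a,b$, maximal elements $c,d$, and one further element $m$. If $m$ is comparable with all four, then $Q=\mathsf X$. If $m$ is above both $a,b$ but below only $c$, then $m,c$ are twins; the dual case is excluded in the same way. So we may assume that $b<m<c$ are the only comparabilities involving $m$. Claim 2 forces $b<d$ and $a<c$. Since $a\vee b$ exists, we cannot also have $a<d$. Hence $Q=\mathsf F$.

Up to duality, the remaining interiors are therefore
$$\mathsf N+1,\quad \mathsf X+1,\quad \mathsf N+2,\quad \mathsf W+1,\quad \mathsf E+1,\quad \mathsf F+1 .$$
The first four are covered by Propositions 3.1–3.4, and the last two are the stated exceptions. This contradiction proves the theorem. ∎

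## 5. Open questions

1. Are $L(\mathsf E+1)$ and $L(\mathsf F+1)$ representable? We have not been able to decide either case. Both lattices are simple, so the theorems of Section 2 cannot produce them. By Theorem 1.1, the least order of a nonrepresentable lattice is exactly eight if either answer is negative, and at least nine otherwise.
2. Does Theorem 2.1 hold for every convex subset?
3. Does Theorem 2.1 hold for group representable lattices? A negative answer would give a representable lattice that is not group representable, answering a question in [7, Chapter 8]; compare [14].
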